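# Simultaneous Feedback Edge Set in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Panolan, Saurabh and Zehavi solved Simultaneous Feedback Edge Set with $\alpha$ colours and budget $k$ in time $O^*(2^{\omega\alpha k+\alpha\log k})$. Determinantal sieving improves this to randomized time $O^*(2^{(\alpha-2)k})$. We give a deterministic algorithm running in time $2^{O(\alpha^2k\log\log k/\sqrt{\log k})}$ plus a polynomial. The exponential term is $2^{o(k)}$ for every fixed $\alpha$. More generally, for fixed $d$ we solve $d$-Matroid Parity in subexponential time for all integer matrices with sparse columns. The algorithms are reductions to the tensor-network contraction theorem from the 2026 refutation of the Exponential Time Hypothesis (ETH).

## 1. Introduction

An instance $I$ of **Simultaneous Feedback Edge Set** (Sim-FES) consists of a multigraph $G$, a colouring $\mathrm{col}:E(G)\to2^{[\alpha]}$ and an integer $k$. Let $G_i$ be the spanning subgraph formed by the edges that have colour $i$. We seek a set $S$ of at most $k$ edges such that every $G_i-S$ is a forest. Loops and pairs of parallel edges count as cycles. The dual problem, **Max-Sim-Subgraph**, asks for $q$ edges that form a forest in every colour.

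An instance of **$d$-Matroid Parity** consists of an integer $k$ and a matrix $A$ whose columns are partitioned into *blocks* of size $d$. A *solution* is a set of $k$ blocks whose $dk$ columns are linearly independent. Our matrices have integer entries, independence is over $\mathbb Q$, and $\|A\|$ denotes the encoding length of $A$.

Logarithms are binary, $O^*$ hides polynomial factors, and $\omega$ is the matrix multiplication exponent.

### Previous results

| Source | Time for Sim-FES | Type |
|---|---|---|
| Agrawal et al. [1] | $O^*(2^{\omega\alpha k+\alpha\log k})$ | deterministic |
| Brand and Pratt [4], with the reduction of [1] | $O^*(4^{\alpha k}(k+1)^\alpha)$ | deterministic |
| Eiben, Koana and Wahlström [7] | $O^*(2^{(\alpha-2)k})$ | randomized |

The last bound is proved in [7] for the intersection of $\alpha$ matroids of rank $k$ in characteristic 2. It applies to Sim-FES by taking the $k$-elongations of the cographic matroids of the $G_i$, with edges outside $G_i$ added as matroid loops. To my knowledge it is the best previous bound. The problem is polynomial for $\alpha\le2$ and NP-hard for $\alpha=3$ [1].

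Agrawal et al. also showed that time $O^*(2^{o(k)})$ would contradict ETH. In October 2026, preprints of OpenAI [13] and Anthropic [6] independently refuted ETH. Subexponential algorithms followed for Set Cover with small sets [10] (see also [5]), Set Packing with small sets [11], Hamiltonicity [2, 10], and counting feedback vertex sets [15].

These results do not directly give time $2^{o(k)}$ for Sim-FES. Even after equivalent edges are merged, there can be $k^{\Theta(\alpha)}$ candidate edges. Naming a solution then takes $\Theta(\alpha k\log k)$ bits, and the solution must satisfy $\alpha$ global acyclicity constraints.

### New results

Put $\varphi(x)=x\log(2+1/x)$. This function is increasing, tends to $0$ as $x\to0$, and satisfies $\varphi(x)\ge x$ and $\varphi(cx)\le c\varphi(x)$ for $c\ge1$. We assume $k,q\ge4$, since smaller values take polynomial time.

**Theorem 1.** Sim-FES can be solved deterministically in time
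$$2^{O\left(\alpha k\,\varphi(\alpha/\sqrt{\log k})\right)}+|I|^{O(1)}\;\le\;2^{O\left(\alpha^2k\log\log k/\sqrt{\log k}\right)}+|I|^{O(1)}.$$
All hidden constants are absolute.

The exponential term is $2^{o(k)}$ for every fixed $\alpha$, and $2^{o(\alpha k)}$ whenever $\alpha=o(\sqrt{\log k})$. It beats $2^{(\alpha-2)k}$ for all $3\le\alpha\le c\sqrt{\log k}$, where $c>0$ is an absolute constant. We derive it from a general result.

**Theorem 2.** If every column of $A$ has at most $\Delta$ nonzero entries, where $\Delta\ge1$, then $d$-Matroid Parity can be solved deterministically in time
$$2^{O\left(dk\left[\varphi(d/\sqrt{\log k})+(\log\Delta)/\sqrt{\log k}\right]\right)}\,\|A\|^{O(1)}.$$

For fixed $d$ and $\Delta=2^{o(\sqrt{\log k})}$, this is $O^*(2^{o(k)})$. The number of blocks, the rank and the size of the entries are unrestricted.

**Corollary 3.** Max-Sim-Subgraph can be solved deterministically in time $2^{O(\alpha^2q\log\log q/\sqrt{\log q})}|I|^{O(1)}$. For fixed $\alpha$, both graph problems can be solved on $n$-vertex graphs in time $2^{O(n\log\log n/\sqrt{\log n})}|I|^{O(1)}$.

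The corresponding bounds in [1] are $O^*(2^{\omega\alpha q})$ and $O^*(2^{\omega\alpha^2n})$.

### Method and credit

The proof has three steps.

1. **Sparsification for arbitrary rational matrices (Section 3).** We reduce the number of blocks to almost linear in $k$. This extends the Set Packing sparsification of Kundu, Panolan, Saurabh and Zehavi [11] from disjointness to linear independence. The container argument comes from [2, 10, 11]. We apply it to a family defined through exterior algebra, as in the theory of representative sets [8, 12].
2. **Deterministic counting (Section 4).** We express a sum of squared minors through small tensor networks. Squaring determinants to avoid cancellation follows [3], and the grouped encoding follows Koana, Kumabe and Nederlof [10, Lemma 4.5]. The point is that determinant signs become local once $O(\sqrt k)$ counts are fixed.
3. **A sparse reduction (Section 6).** The elongated cographic matroids of [1] do not come with sparse representations. We give a different reduction, with at most two nonzero entries per column and parameter $3k$.

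## 2. The contraction theorem

A *network* is a bipartite multigraph with a function $f_v:\{0,1\}^{\delta(v)}\to\mathbb Z$ at each vertex $v$, where $\delta(v)$ is the set of edges at $v$. Its *contraction* is
$$\sum_x\prod_v f_v(x|_{\delta(v)}),$$
where $x$ ranges over all assignments of bits to the edges.

We use the following special case of OpenAI's contraction theorem [13, Theorem D.1]. See [14, Section 6, Theorem 4] for the network formulation and [10, Theorem 2.2] for the decision version.

**Theorem A.** Let $N\ge2$. Suppose a network has at most $N$ edges, at most $N$ vertices and maximum degree at most $N^{9/10}$. Suppose its functions are $\{0,1\}$-valued and are given by Boolean circuits of total size $L$. Then its contraction can be computed deterministically in time $2^{O(N/\sqrt{\log N})}(N+L)^{O(1)}$.

Theorem A comes from a recent preprint. It is the only non-elementary result used without proof for Theorems 1 and 2. Section 7 shows that a randomized subexponential algorithm for Sim-FES also follows from subexponential #3-SAT alone, which [6] and [13] prove independently.

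We repeatedly use the inequality $\binom ab\le(3a/b)^b$.

## 3. Sparsification for matroid parity

**Lemma 4.** Let $(A,k)$ be any instance of $d$-Matroid Parity. Let $1\le s\le k$ be an integer and put $D=\lceil3k/s\rceil^d$. In deterministic time $D^{O(s)}\|A\|^{O(1)}$ we can list sets of blocks, called *containers*, such that:

- each container has at most $sD$ blocks;
- if the instance has a solution, then some container contains a solution.

Moreover, the instance can be decided in time $2^{O(dk)}\|A\|^{O(1)}$.

**Proof.** Number the blocks $1,\dots,m$, let $n$ be the number of rows, and put $r=dk$. We may assume $r\le n$ and $k\le m$, since otherwise there is no solution.

*Step 1: reduce to $r$ rows.* We use the rank condenser of Gabizon and Raz [9]. Let $T_x$ be the $r\times n$ matrix whose $(i,j)$ entry is $x^{ij}$, and let $B$ be any $n\times r$ matrix of rank $r$. We claim that $\det(T_xB)$ is a nonzero polynomial in $x$.

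After invertible column operations, the last nonzero entries of the columns of $B$ lie in rows $j_1<\dots<j_r$. Entry $(i,l)$ of $T_xB$ then has degree exactly $ij_l$. By the rearrangement inequality, the identity permutation gives the unique term of largest degree in the determinant. This proves the claim, and the degree is at most $r^2n$.

Hence every solution for $A$ is a solution for $T_xA$ for some $x\in[r^2n+1]$. Conversely, every solution for $T_xA$ is a solution for $A$. We run the remaining steps on each of these matrices $T_xA$, all of which have encoding length $\|A\|^{O(1)}$, and output all resulting containers.

*Step 2: standard sets.* For $S\subseteq[m]$, let $v(S)\in\bigwedge^{d|S|}\mathbb Q^r$ be the wedge product, in order, of the columns of the blocks in $S$. Its coordinates are the $d|S|\times d|S|$ minors of those columns. It is nonzero exactly when the columns are independent.

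Give $S$ the weight $w(S)=\sum_{e\in S}2^e$, so that distinct sets have distinct weights. Call $S$ *standard* if
$$v(S)\notin\operatorname{span}\{v(S'):|S'|=|S|,\ w(S')<w(S)\}.$$
Let $\mathcal L_j$ be the family of standard sets of size $j$. We need four facts.

(a) *Subsets of standard sets are standard.* Suppose $U\subseteq S$ is not standard. Write $v(U)=\sum c_{U'}v(U')$, where the sets $U'$ are lighter than $U$ and have the same size. Wedge both sides with $v(S\setminus U)$. The left side becomes $\pm v(S)$. On the right, terms in which $U'$ meets $S\setminus U$ vanish. Every other term is a multiple of $v(U'\cup(S\setminus U))$, and this set has size $|S|$ and is lighter than $S$. So $S$ is not standard.

(b) *The lightest solution $S^*$, if there is one, is standard.* Indeed, $v(S^*)\ne0$, while $v$ vanishes on all lighter $k$-sets.

(c) *For $1\le j\le s$ we have $|\mathcal L_j|\le D^s$.* The vectors of the standard $j$-sets are linearly independent. They lie in a space of dimension
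$$\binom{dk}{dj}\le(3k/j)^{dj}\le(3k/s)^{ds}\le D^s,$$
where we use that $(3k/j)^j$ increases for $j\le k$.

(d) *The family $\mathcal L_s$ can be computed in time $D^{O(s)}\|A\|^{O(1)}$.* Start with $\mathcal L_0=\{\emptyset\}$. Given $\mathcal L_{j-1}$, form all candidates $U\cup\{e\}$ with $U\in\mathcal L_{j-1}$ and $e\notin U$. By (a), these include all of $\mathcal L_j$. Scan the distinct candidates by increasing weight, and keep those whose vector is outside the span of the earlier ones.

Every standard set is kept. By induction on weight, the vector of a nonstandard $j$-set is spanned by the vectors of lighter standard $j$-sets, so no other set is kept. The scan is Gaussian elimination on at most $mD^s$ vectors of dimension at most $D^s$, whose entries have $\|A\|^{O(1)}$ bits. This proves (d).

Now take $s=k$, so that $D=3^d$. By (b) and Step 1, the instance has a solution exactly when $\mathcal L_k\ne\emptyset$ for some $x$. This proves the last sentence of the lemma.

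*Step 3: containers.* We follow [11, Lemma 2.2]. Write $\mathcal L(F)=\{U\in\mathcal L_s:F\subseteq U\}$. For every proper subset $F$ of a member of $\mathcal L_s$, output
$$C(F)=\{e:\ |\mathcal L(F\cup\{e\})|\ge|\mathcal L(F)|/D\}.$$
There are at most $2^sD^s$ such sets $F$. Every member of $\mathcal L(F)$ has $s$ elements, so double counting gives $|C(F)|\le sD$. Also, $F\subseteq C(F)$.

Suppose $S^*$ exists. By (a) and (b), all its $s$-subsets lie in $\mathcal L_s$. Thus $C(F)$ is output for every $F\subseteq S^*$ with $|F|<s$.

Start from $F=\emptyset$. While $|F|<s$ and $S^*\not\subseteq C(F)$, add an element of $S^*\setminus C(F)$ to $F$. Each step divides $|\mathcal L(F)|$ by more than $D$. Reaching $|F|=s$ would give
$$1\le|\mathcal L(F)|<|\mathcal L_s|/D^s\le1,$$
which is impossible. So the process stops with $S^*\subseteq C(F)$. ∎

The dense matrices $T_xA$ serve only to choose the containers. From now on we restrict the *original* matrix $A$ to a container, so its columns stay sparse.

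## 4. Instances with few blocks and sparse columns

**Lemma 5.** Suppose $A$ has $m\ge k$ blocks and at most $\Delta\ge1$ nonzero entries per column, and suppose $M:=d\Delta m\le k^{1.1}$. Then $d$-Matroid Parity can be decided deterministically in time
$$2^{O\left(dk\log(2\Delta m/k)/\sqrt{\log k}\right)}\|A\|^{O(1)}.$$

**Proof.** If $k$ is below an absolute constant, then $m$ is bounded and brute force suffices. So assume $k$ is large. Delete all zero rows, leaving at most $M$ rows. Order the columns block by block. Define
$$Z=\sum_{S}\sum_{R}\det(A[R,S])^2,$$
where $S$ ranges over sets of $k$ blocks and $R$ over sets of $dk$ rows. A solution exists if and only if $Z\ne0$.

*Step 1: expand the determinants.* Let $\Omega$ be the set of positions of nonzero entries, so $|\Omega|\le M$. For $\mu\subseteq\Omega$, let $\pi(\mu)$ be the product of the entries in those positions. Let $\operatorname{inv}(\mu)$ count the *inversions* of $\mu$, that is, pairs $(r,c),(r',c')\in\mu$ with $c<c'$ and $r>r'$. Call $\mu$ a *matching* if no two of its positions share a row or a column.

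Call a pair $(\mu^1,\mu^2)$ *good* if both sets are matchings of size $dk$, they use the same rows and the same columns, and those columns form a union of blocks. The Leibniz formula gives
$$Z=\sum_{(\mu^1,\mu^2)\text{ good}}\ \prod_{t=1}^2(-1)^{\operatorname{inv}(\mu^t)}\pi(\mu^t).\tag{1}$$

*Step 2: localize the signs.* Let $z=\lceil k^{1/4}\rceil$. Split the columns into consecutive intervals $C_1,\dots,C_z$, each a union of at most $\lceil m/z\rceil$ blocks. Split the rows into consecutive intervals $R_1,\dots,R_z$, each of size at most $\lceil M/z\rceil$. Empty intervals are allowed. Every interval has size at most $2M/z\le2k^{0.85}$.

Put $\Omega_{ab}=\Omega\cap(R_b\times C_a)$. For $\mu\subseteq\Omega$, write
$$\mu_{ab}=\mu\cap\Omega_{ab},\qquad \mu_{a*}=\bigcup_b\mu_{ab},\qquad \mu_{*b}=\bigcup_a\mu_{ab}.$$
Let $\operatorname{inv}'$ count only the inversions whose two positions lie in different column intervals.

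The two positions of an inversion either share a column interval, or share a row interval but no column interval, or share neither. Therefore
$$\operatorname{inv}(\mu)=\sum_a\operatorname{inv}(\mu_{a*})+\sum_b\operatorname{inv}'(\mu_{*b})+\sum_{a<a',\ b>b'}|\mu_{ab}|\,|\mu_{a'b'}|.\tag{2}$$

The *profile* of a pair $(\mu^1,\mu^2)$ is the array $\nu^t_{ab}=|\mu^t_{ab}|$. The profile of a good pair satisfies
$$\sum_{a,b}\nu^t_{ab}=dk,\qquad \nu^t_{ab}\le|\Omega_{ab}|,\qquad \sum_b\nu^t_{ab}\le|C_a|,\qquad \sum_a\nu^t_{ab}\le|R_b|.\tag{3}$$
We enumerate all nonnegative integer arrays $\nu$ satisfying (3). There are at most $(dk+1)^{2z^2}=2^{O(\sqrt k\log k)}$ of them. For each, put
$$\sigma(\nu)=(-1)^{\sum_t\sum_{a<a',\,b>b'}\nu^t_{ab}\nu^t_{a'b'}}.$$

*Step 3: one network per profile.* Fix $\nu$. The network has a vertex for each $C_a$ and a vertex for each $R_b$. For each $t,a,b$, join $C_a$ to $R_b$ by
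$$\left\lceil\log\binom{|\Omega_{ab}|}{\nu^t_{ab}}\right\rceil$$
parallel edges. Their bits encode a subset $\mu^t_{ab}\subseteq\Omega_{ab}$ of size $\nu^t_{ab}$ by its lexicographic rank. This code can be decoded in polynomial time. A vertex that sees an out-of-range code has value $0$. Otherwise the values are as follows.

- The vertex $C_a$ sees $\mu^1_{a*}$ and $\mu^2_{a*}$. It checks that neither set repeats a column, that both use the same columns, and that these columns form a union of blocks. If so, its value is $\prod_t(-1)^{\operatorname{inv}(\mu^t_{a*})}\pi(\mu^t_{a*})$. If not, its value is $0$.
- The vertex $R_b$ sees $\mu^1_{*b}$ and $\mu^2_{*b}$. It checks that neither set repeats a row and that both use the same rows. If so, its value is $\prod_t(-1)^{\operatorname{inv}'(\mu^t_{*b})}$. If not, its value is $0$.

Assignments passing all checks correspond bijectively to good pairs with profile $\nu$. Let $Z_\nu$ be the contraction of this network. Equations (1) and (2) give
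$$Z=\sum_\nu\sigma(\nu)Z_\nu.\tag{4}$$

For each $t$,
$$\prod_{a,b}\binom{|\Omega_{ab}|}{\nu^t_{ab}}\le\binom M{dk}\le(3\Delta m/k)^{dk}.$$
Hence the number of edges is at most
$$N:=2z^2+2dk\lceil\log(3\Delta m/k)\rceil=O(dk\log(2\Delta m/k)).$$
We have $N\ge k$, and the number of vertices is $2z\le N$.

The code for $\mu^t_{ab}$ has at most $\nu^t_{ab}\lceil\log M\rceil$ bits. By (3), every vertex therefore has degree at most $4k^{0.85}\lceil\log M\rceil$. For large $k$, this is at most $k^{0.9}\le N^{9/10}$.

*Step 4: reduce to Boolean values.* Equation (1) shows that $0\le Z<2^B$ for some $B=O(\|A\|)$. It therefore suffices to compute $Z$ modulo each of the first $B$ primes. Each such prime $p$ is at most $\|A\|^{O(1)}$.

Fix $p$ and put $\ell=\lceil\log p\rceil$. Reduce each vertex function modulo $p$, and write the residue in binary as $\sum_{j<\ell}2^jf^{(j)}$. Each $f^{(j)}$ is $\{0,1\}$-valued and computable in time $\|A\|^{O(1)}$, so we can construct a circuit of that size for it.

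Contraction is linear in each vertex function. Thus $Z_\nu$ is congruent modulo $p$ to an explicit linear combination of $\ell^{2z}$ contractions of Boolean-valued networks on the same graph. Their number is
$$\ell^{2z}=2^{2z\log\ell}\le2^{z^2+(\log\ell)^2}=O(2^{z^2}p).$$

Theorem A computes each contraction in time $2^{O(N/\sqrt{\log k})}\|A\|^{O(1)}$. Over all profiles and primes, there are $2^{O(\sqrt k\log k)}\|A\|^{O(1)}$ contractions. Since $\sqrt k\log k=O(k/\sqrt{\log k})$, evaluating (4) takes the stated time. ∎

## 5. Proof of Theorem 2

Put $\lambda=\sqrt{\log k}$ and $\varepsilon=d/\lambda$. Suppose first that $\varepsilon>1$, or $\log\Delta>\lambda$, or $k$ is below an absolute constant. Then the bracket in the theorem is bounded below by a positive constant, and the $2^{O(dk)}\|A\|^{O(1)}$ algorithm of Lemma 4 suffices.

Otherwise, apply Lemma 4 with $s=\lceil\varepsilon k\rceil$. Then $s\le\min(k,2\varepsilon k)$ and $D\le(4/\varepsilon)^d$. For $0<\varepsilon\le1$, we have both $\varepsilon\log(4/\varepsilon)\le2$ and $\varepsilon\log(4/\varepsilon)\le2\varphi(\varepsilon)$. Consequently,
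$$\log D\le2\lambda,\qquad \frac{\log D}{\lambda}\le2\varphi(\varepsilon),\qquad s\log D\le4dk\,\varphi(\varepsilon).$$
So the containers are listed in time $2^{O(dk\varphi(\varepsilon))}\|A\|^{O(1)}$, which also bounds their number.

Discard containers with fewer than $k$ blocks. Each remaining container has $m\le kD$ blocks. For large $k$,
$$d\Delta m\le\lambda2^{3\lambda}k\le k^{1.1},$$
so Lemma 5 applies. The exponent in its running time is
$$O\!\left(dk\,\frac{\log(2\Delta D)}{\lambda}\right)=O\!\left(dk\left[\varphi(\varepsilon)+\frac{\log\Delta}{\lambda}\right]\right).$$
We accept exactly when some container contains a solution. This is correct by Lemma 4 and takes the claimed time.

To find a solution, try deleting the blocks one at a time, keeping each deletion that leaves a yes-instance. This costs another polynomial factor. ∎

## 6. Simultaneous Feedback Edge Set

The *incidence vector* of an arbitrarily oriented edge has $+1$ at its head and $-1$ at its tail. For a loop it is zero. A set of edges is a forest exactly when their incidence vectors are linearly independent.

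The *cycle rank* of a multigraph is $|E|-|V|+c$, where $c$ is the number of components. It is the minimum size of a feedback edge set. If some $G_i$ has cycle rank greater than $k$, we reject. Otherwise put $K=3k$ and apply the following standard simplification.

**Lemma 6.** For each colour $i$, we can compute in polynomial time a multigraph $H_i$ with exactly $K$ edges and pairwise disjoint sets $P_i(h)\subseteq E(G_i)$, for $h\in E(H_i)$, with the following property. For every $S\subseteq E(G)$, the graph $G_i-S$ is a forest if and only if
$$\{h\in E(H_i):P_i(h)\cap S=\emptyset\}$$
is a forest in $H_i$.

**Proof.** Start with $H_i=G_i$ and $P_i(h)=\{h\}$. Apply two operations exhaustively:

- Delete a vertex of degree at most one, together with its edge if it has one.
- If a vertex of degree two has distinct incident edges $h,h'$, replace the vertex and both edges by a single edge joining their other ends. The new edge may be a loop. Give it the set $P_i(h)\cup P_i(h')$.

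Both operations preserve the cycle rank and the stated property. In the first, the deleted edge lies on no cycle. In the second, every cycle uses both or neither of $h,h'$.

At the end, each component is a single vertex with one loop or has minimum degree at least three. A component of the first kind has one edge and cycle rank one. A component of the second kind with $t$ edges has at most $2t/3$ vertices, so its cycle rank exceeds $t/3$. Thus at most $3k$ edges remain. Add isolated non-loop edges $h$ with $P_i(h)=\emptyset$ until there are exactly $K$ edges. ∎

### Proof of Theorem 1

Say that $S$ *hits* an edge $h$ of $H_i$ if $P_i(h)\cap S\ne\emptyset$. We distribute the edges of each $H_i$ over $K$ slots, and allow deletions only in the first $k$ slots.

*Construction.* Consider triples $(j,\mathbf h,J)$ with $j\in[K]$, $\mathbf h=(h_1,\dots,h_\alpha)\in\prod_iE(H_i)$ and $J\subseteq[\alpha]$. Call a triple *admissible* if either

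- $J=\emptyset$, or
- $j\le k$ and some edge of $G$, called a *witness*, belongs to $P_i(h_i)$ for every $i\in J$.

The matrix $A$ has a row for each $j\in[K]$. Separately for each colour $i$, it has a row for each edge and each vertex of $H_i$. For every admissible triple, create a block of $d=2\alpha+1$ columns:

- the unit vector of row $j$;
- for each $i\in[\alpha]$, the unit vector of the row of $h_i$;
- for each $i\notin J$, the incidence vector of $h_i$ on the vertex rows of $H_i$;
- for each $i\in J$, a unit vector on a new row used by no other column.

Every column has at most two nonzero entries. Columns of different kinds or colours use disjoint sets of rows. Hence $K$ blocks form a solution exactly when:

1. their indices $j$ are distinct;
2. for each $i$, their edges $h_i$ are distinct, and so exhaust $E(H_i)$;
3. for each $i$, the edges $h_i$ of the blocks with $i\notin J$ form a forest.

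*From blocks to a feedback edge set.* Suppose $K$ blocks satisfy conditions 1–3. By condition 1 and admissibility, at most $k$ of them have $J\ne\emptyset$. Let $S$ consist of one witness for each of these blocks, so $|S|\le k$.

By condition 2, every edge of $H_i$ occurs in a chosen block. If $S$ does not hit the edge, then that block has $i\notin J$. By condition 3, the unhit edges form a forest. Lemma 6 shows that $G_i-S$ is a forest for every $i$.

*From a feedback edge set to blocks.* Let $S=\{e_1,\dots,e_t\}$, with $t\le k$, be a simultaneous feedback edge set. Fix a colour $i$. Assign to every hit edge $h$ of $H_i$ an index $j$ with $e_j\in P_i(h)$. This assignment is injective because the sets $P_i(h)$ are disjoint. Extend it to a bijection $E(H_i)\to[K]$, and let $h_i^j$ be the edge with index $j$.

Having done this for every colour, put $\mathbf h^j=(h_1^j,\dots,h_\alpha^j)$ and $J_j=\{i:S\text{ hits }h_i^j\}$. If $J_j\ne\emptyset$, then $j\le t$ and $e_j$ is a witness. So all $K$ triples $(j,\mathbf h^j,J_j)$ are admissible. They satisfy conditions 1 and 2 by construction, and condition 3 by Lemma 6.

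*Running time.* The *type* of an edge of $G$ records, for each $i$, which set $P_i(h)$ contains it, if any. In time $|I|^{O(1)}$, we compute the graphs $H_i$ and one edge of each type that occurs.

There are at most $(K+1)^\alpha$ types and $K(2K)^\alpha$ triples. Admissibility can be tested from the types alone. Thus $A$ has size $k^{O(\alpha)}$ and can be built in a further $k^{O(\alpha)}$ time.

Apply Theorem 2 with $\Delta=2$, $d\le3\alpha$ and parameter $K=3k$. By the properties of $\varphi$, the exponent is $O(\alpha k\,\varphi(\alpha/\sqrt{\log k}))$. This absorbs the factor $\|A\|^{O(1)}=2^{O(\alpha\log k)}$. ∎

### Proof of Corollary 3

Take one copy of $V(G)$ as rows for each colour. For each edge $e$, create a block of $\alpha$ columns. If $i\in\mathrm{col}(e)$, column $i$ is the incidence vector of $e$ in copy $i$. Otherwise it is a unit vector on a new private row.

A set of blocks is independent exactly when the corresponding edges form a forest in every colour. Apply Theorem 2 with $d=\alpha$, $\Delta=2$ and parameter $q$.

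For the bound in terms of $n$, edges without colours can always be kept. At most $\alpha(n-1)$ other edges can be kept, so we try all values of $q$ up to this bound. The complement of a largest set of kept edges is a smallest simultaneous feedback edge set. ∎

## 7. A version that needs only #3-SAT

The following result does not use Theorem A. Its hypothesis is proved in both [6] and [13].

**Proposition 7.** Suppose the satisfying assignments of a 3-CNF formula on $N$ variables can be counted in time $O^*(2^{o(N)})$. Then, for every fixed $\alpha$ and $\delta>0$, Sim-FES has a randomized algorithm with one-sided error running in time $O^*(2^{\delta k})$.

**Proof.** Build the instance $(A,K)$ from the proof of Theorem 1. Each column has at most one entry $+1$, at most one entry $-1$, and no other nonzero entries. So $A$ is totally unimodular, and a minor is nonzero exactly when it is odd.

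Fix a small constant $\eta>0$ and apply Lemma 4 with $s=\lceil\eta K\rceil$. This takes time $O^*(2^{O(d\eta\log(4/\eta)K)})$. Each container has $O(K)$ nonzero entries, with a constant depending on $\alpha$ and $\eta$.

For a container, define over $\mathbb F_2$ the polynomial
$$Q=\sum_\mu\ \prod_{e\text{ a block used by }\mu}x_e\prod_{r\text{ a row used by }\mu}y_r.$$
Here $\mu$ ranges over matchings, in the sense of Section 4, whose columns form a union of $K$ blocks. The coefficient belonging to a block set $S$ and row set $R$ is $\det A[R,S]$ modulo $2$. Thus $Q\ne0$ exactly when the container contains a solution.

Following [2], we test this over a small field. A nonzero multilinear polynomial of degree $t$ is nonzero at a uniformly random point over a finite field $\mathbb F$ with probability at least $(1-1/|\mathbb F|)^t$ [2, Proposition 4.2]. Here $t=(d+1)K$. For a sufficiently large constant $b$, the probability over $\mathbb F_{2^b}$ is at least $2^{-\eta K}$. So $O(2^{\eta K})$ evaluations suffice.

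To evaluate $Q$, count for each $\gamma\in\mathbb F_{2^b}$ the matchings whose term has value $\gamma$. Use one input bit per nonzero entry. A circuit of size $O(K)$ checks the matching and block conditions, counts the blocks, and multiplies the field elements. Adding one variable per gate gives a 3-CNF formula with $O(K)$ variables and the same number of satisfying assignments. Each evaluation therefore takes time $2^{o(K)}$.

The total exponent is $O(d\eta\log(4/\eta)K)+o(K)$. For sufficiently small $\eta$, this gives the claimed bound. ∎

## 8. Limits of the result

**Dependence on $k$.** Agrawal et al. [1] reduce Vertex Cover on $n$-vertex cubic graphs to Sim-FES with $\alpha=3$ and $k=O(n)$. Together with the standard linear reductions from 3-SAT, an $O^*(2^{o(k/\sqrt{\log k})})$ algorithm would solve 3-SAT with $M$ clauses in time $2^{o(M/\sqrt{\log M})}$. That would beat the bound $2^{O(M/\sqrt{\log M})}$ supplied by the ETH refutations (see [11, Section 1.3]). For fixed $\alpha\ge3$, the exponent in Theorem 1 is within a factor $O(\log\log k)$ of this threshold.

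**Dependence on $\alpha$.** We obtain no improvement when $\alpha$ is much larger than $\sqrt{\log k}$. Some restriction is to be expected: Sim-FES is W[1]-hard in $k$ already when $\alpha=O(\log|V(G)|)$ [1].

**Dense matrices.** Lemma 4 holds for all integer matrices, but Lemma 5 needs sparse columns. We leave open whether 3-Matroid Parity on dense matrices can be solved in time $O^*(2^{o(k)})$.
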